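\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\SO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defin}[theorem]{Definition}

\title{Alternating Forms without Singular Subspaces, their Spreads,
and the Primes 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Call an alternating $k$-form in $n$ variables regular if each of its
contractions to a 2-form has maximal rank. Depending on the parity of
$n-k$, this says that there are no singular subspaces, or that they
form a spread. Cardinali, Giuzzi and Pasini conjectured that for
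$n-k\ge4$ the only regular forms are trivectors in 7 variables. We
disprove this for both parities. There are regular trivectors in 8, 9
and 18 variables over $\Q$, and over every global or non-archimedean
local field; over function fields the number of variables is unbounded.
We then determine what is true in its place. The greatest common divisor
of the degrees of the field extensions over which a given form is not
regular is always 1, 2 or 3. The value 2 occurs exactly for $k=3$,
$n=2^r-1,\,2^r-2$ and $k=4$, $n=2^r,\,2^r-1$, with $r\ge3$. The value 3
occurs exactly for $k=3$, $n=3^r,\,3^r-1$, with $r\ge2$.
\end{abstract}

\section{The Singular Subspaces}

Let $K$ be any field, $V$ a vector space of dimension $n$ over $K$, and
$\sigma\in\bigwedge^kV^\vee$ an alternating form with $n\ge k\ge3$. For
$k=3$ we call $\sigma$ a trivector. A subspace with basis
$x_1,\ldots,x_{k-1}$ is {\em singular} if
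$\sigma(x_1,\ldots,x_{k-1},z)=0$ for all $z\in V$. The singular
subspaces of a trivector are lines in $\P(V)$.

Inserting a basis of a $(k-2)$-dimensional subspace $X$ into $\sigma$
gives an alternating 2-form $\sigma_X$ on $V/X$, well defined up to a
scalar. The singular subspaces containing $X$ correspond to the
1-dimensional subspaces of its radical, and the dimension of this
radical has the parity of $n-k$. So there are two extreme situations.
For $n-k$ even, there may be no singular subspace. For $n-k$ odd, each
$X$ may lie in only one; when $k=3$, the singular lines then partition
the points of $\P(V)$, that is, they form a spread.

\begin{defin}
Let $D_\sigma\subset G(k-2,V)$ be the closed subset on which the radical
of $\sigma_X$ has dimension at least 2. The form is {\em regular} over
an extension $L$ of $K$ if $D_\sigma$ has no $L$-point, and simply
regular if this holds for $L=K$. The {\em index} $\ind\sigma$ is the
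greatest common divisor of the degrees of the finite extensions of $K$
over which $\sigma$ is not regular.\footnote{It is 0 if $D_\sigma$ is
empty. We shall see that this never happens for $n>k$.}
\end{defin}

A non-degenerate alternating 2-form has a 1-dimensional radical on every
hyperplane. Hence, if $n>k$ and $\sigma$ has no singular subspace, the
restriction of $\sigma$ to any hyperplane is regular \cite{CGP}.

The question of which regular forms exist was taken up by Draisma and
Shaw. They showed that for $n>k$ there is always a singular subspace if
$K$ is quasi-algebraically closed \cite{DS10}, and that real trivectors
have singular lines for odd $n\ge9$ \cite{DS14}. They also point out
that the real cross product gives a regular trivector for $n=7$, and
they construct spreads for $n=6$ over finite fields. Cardinali, Giuzzi
and Pasini \cite{CGP} posed the problem over an arbitrary field. They
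excluded spreads for $n=8$ over perfect quasi-algebraically closed
fields, and for $n\equiv4\pmod6$ over finite fields, and proposed the
following answer.

\begin{conj}[\cite{CGP}]\label{conj}
If $n-k\ge4$ is even, there is no regular form, except when
$(n,k)=(7,3)$ and $K\subset\R$. If $n-k\ge5$ is odd, there is no
regular form.
\end{conj}

A small correction is needed from the start, since every octonion
division algebra gives regular forms for $(n,k)=(7,3)$ and $(8,4)$
through its cross products \cite{BG}. The examples below lie outside
these classical cases.

\section{The Valuation Construction}

We use a valuation to separate the variables, in the way Springer did
for quadratic forms \cite{Spr}. Let $v$ be a valuation on $K$ with value
group $\Gamma$ and residue field $\kappa$, and choose an element
$t^\gamma$ of value $\gamma$ for each $\gamma\in\Gamma$. Take a basis
$(e_a)$ of $V$ and weights $w_a\in\Gamma\otimes\Q$, any two of which are
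either equal or incongruent modulo $\Gamma$. For a set $B$ of indices,
put $w(B)=\sum_{a\in B}w_a$, and let $e^B$ be the exterior product of
the corresponding dual basis vectors. Suppose that
\begin{equation}\label{eq:bound}
\sigma=\sum_{|B|=k}s_B\,e^B,\qquad v(s_B)\ge w(B).
\end{equation}
The {\em reduction} $\bar\sigma$ is the form on $\kappa^n$ in which
$e^B$ has as its coefficient the residue of $s_B/t^{w(B)}$ if
$w(B)\in\Gamma$, and zero otherwise. A vector is {\em homogeneous} if
the basis vectors occurring in it all have the same weight.

Assume that no singular subspace of $\bar\sigma$ is spanned by
homogeneous vectors, and let $S\subset V$ be any subspace of dimension
$k-1$. Among its Pl\"ucker coordinates, choose $p_A$ with $v(p_A)+w(A)$
minimal. Then $S$ has a basis
\begin{equation}
x_a=e_a+\sum_{b\notin A}c_{ab}\,e_b,\qquad a\in A.
\end{equation}
Up to sign, $c_{ab}$ is $p_{A'}/p_A$, where $A'$ is $A$ with $a$
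replaced by $b$. So $v(c_{ab})+w_b\ge w_a$. When $w_b\ne w_a$, the
inequality is strict, because the two weights are incongruent. Thus
$x_a=y_a+y_a'$, where $y_a$ is homogeneous of weight $w_a$ and has
integral coordinates, and each term $c\,e_b$ of $y_a'$ has
$v(c)+w_b>w_a$.

The reductions $\bar y_a$ are linearly independent, as their coordinates
in $A$ form the identity matrix. By our assumption, there is a basis
vector $e_c$ with $\bar\sigma((\bar y_a)_{a\in A},e_c)\ne0$. Only sets
$B$ of weight $W=w(A)+w_c$ contribute to this value. It follows that
$W\in\Gamma$, and that $\sigma((y_a),e_c)$ has valuation exactly $W$. By
(\ref{eq:bound}), every term in the expansion of $\sigma((x_a),e_c)$
which involves one of the $y_a'$ has valuation greater than $W$. So
$\sigma((x_a),e_c)\ne0$, and $S$ is not singular.

\begin{prop}\label{prop:red}
If no singular subspace of $\bar\sigma$ is spanned by homogeneous
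vectors, then $\sigma$ has no singular subspace over $K$.
\end{prop}

\section{The Forms over Local and Global Fields}\label{sec:local}

Let $v$ be discrete, $\Gamma=\Z$, with uniformizer $\pi$. Suppose that
$\kappa$ has a field extension $E$ of degree $d\ge3$, and that the
$\kappa$-vector space $E$ carries a trivector $\tau$ without singular
lines. Choose a non-zero $\kappa$-linear map $\lambda:E\to\kappa$. On
the sum $E_0\oplus E_1\oplus E_2$ of three copies of $E$, put
\begin{equation}\label{eq:triple}
\bar\sigma=\tau_0+\tau_1+\tau_2+T .
\end{equation}
Here $\tau_i$ is $\tau$ on $E_i$, and
$T\in E_0^\vee\wedge E_1^\vee\wedge E_2^\vee$ is given by
$T(x_0,x_1,x_2)=\lambda(x_0x_1x_2)$ for $x_i\in E_i$. Give $E_i$ the
weight $i/3$. The four terms of (\ref{eq:triple}) then have weights 0,
1, 2 and 1. Lift their non-zero coefficients to the valuation ring, and
multiply the terms by $1$, $\pi$, $\pi^2$ and $\pi$. This gives a
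trivector $\sigma$ on $K^{3d}$ with reduction $\bar\sigma$.

Two independent vectors in the same $E_i$ do not span a singular line of
$\bar\sigma$, since $\tau_i$ has none. If $x\in E_i$ and $y\in E_j$ are
non-zero and $i\ne j$, then $xy\ne0$ in $E$, and so
$\lambda(xyz)\ne0$ for some $z$ in the third copy. By
Proposition~\ref{prop:red}, $\sigma$ has no singular line.

For $d=3$ we may take the determinant as $\tau$, so all that is required
is a cubic extension of $\kappa$. For instance, let $K=\Q$, $\pi=2$, and
$E=\F_2(\theta)$ with $\theta^3=\theta+1$, and let $\lambda$ be the
trace. For $0\le j\le6$, the trace of $\theta^j$ is non-zero exactly
when $j=0,3,5,6$. In nine coordinates $a_i,b_i,c_i$, $i=0,1,2$, the form
becomes
\begin{equation}\label{eq:nine}
a_0\wedge a_1\wedge a_2+2\,b_0\wedge b_1\wedge b_2
+4\,c_0\wedge c_1\wedge c_2
+2\sum_{i+j+l\in\{0,3,5,6\}}a_i\wedge b_j\wedge c_l .
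\end{equation}

Restriction to a hyperplane now gives a spread in dimension $3d-1$. To
get another spread, let $L=K(\sqrt\pi)$. This has the same residue
field, so there is a trivector $\sigma'$ on $L^{3d}$ without singular
lines. Compose $\sigma'$ with a non-zero $K$-linear map $L\to K$. If the
resulting trivector on $K^{6d}$ vanishes on $(x,y,z)$ for all $z$, then
the $L$-linear form $\sigma'(x,y,\cdot)$ is not surjective, hence is
zero. For $x\ne0$ this happens exactly when $y\in Lx$. The singular
lines are therefore the subspaces $Lx$, and they form a spread.

\begin{theorem}\label{thm:Q}
Suppose that $K$ has a discrete valuation whose residue field has an
extension of degree 3. Then $K^9$ carries a trivector without singular
lines, and $K^8$ and $K^{18}$ carry trivectors whose singular lines form
a spread. In particular, both parts of Conjecture~\ref{conj} fail over
every global field and every non-archimedean local field.
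\end{theorem}

\section{The Forms of the Steiner Systems}\label{sec:steiner}

Let $k_0$ be any field, and give $K=k_0((t_1))\cdots((t_r))$ its
valuation with $\Gamma=\Z^r$. Consider the following three choices of a
prime $p$, a degree $k$, and a set $I\subset\F_p^r$:
\begin{equation}
(p,k,I)=(2,\,3,\,\F_2^r\setminus0),\qquad
(2,\,4,\,\F_2^r),\qquad (3,\,3,\,\F_3^r).
\end{equation}
A {\em block} is a $k$-element subset of $I$ with sum zero. In each
case, minus the sum of $k-1$ distinct elements of $I$ lies in $I$ and
differs from all of them. So any $k-1$ elements lie in a unique block.

Let $V$ have a basis indexed by $I$. Lift each $a\in I$ to
$\tilde a\in\{0,\ldots,p-1\}^r$, and put $w_a=\tilde a/p$. These weights
are pairwise incongruent, and $w(B)\in\Z^r$ for each block $B$. With
$t^{w(B)}$ denoting the monomial in $t_1,\ldots,t_r$, we
define\footnote{The first two cases with $r=3$ have the same monomials
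as the octonion forms. For $I=\F_3^2$ the monomials are those in the
normal form of Vinberg and Elashvili \cite{VE}.}
\begin{equation}\label{eq:steiner}
\sigma=\sum_{B\text{ a block}}t^{w(B)}\,e^B .
\end{equation}
The homogeneous vectors are the multiples of the basis vectors, and no
$k-1$ basis vectors span a singular subspace of $\bar\sigma=\sum e^B$.
So $\sigma$ has no singular subspace.

Now let $L/K$ be finite of degree prime to $p$. The valuation extends to
$L$, and the index of $\Gamma$ in the new value group $\Gamma_L$ divides
$[L:K]$; this follows by applying the equality $ef=[L:K]$ for complete
discrete valuations $r$ times. Hence
$\Gamma_L\cap\frac1p\Gamma=\Gamma$, and the weights stay incongruent.
Thus $\sigma$ has no singular subspace over $L$ either, and its
hyperplane restrictions are regular over $L$.

\begin{prop}\label{prop:lower}
Over $k_0((t_1))\cdots((t_r))$, there are forms of even index for $k=3$,
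$n=2^r-1,\,2^r-2$, and for $k=4$, $n=2^r,\,2^r-1$, whenever $r\ge3$.
There are trivectors of index divisible by 3 for $n=3^r,\,3^r-1$,
whenever $r\ge2$.
\end{prop}

These forms are defined over $k_0(t_1,\ldots,t_r)$. The same
divisibilities hold over that field, since the index over a subfield is
a multiple of the index over $K$.

\section{The Index for $n-k$ Even}

From here on $K$ and $\sigma$ are arbitrary, and $n>k$. We bound the
index by intersection numbers. The method goes back to Behrend's work on
real division algebras \cite{Beh}; for the intersection theory, see
\cite{Ful}.

Let $M$ be a Grassmannian or flag variety of $V$, and let $Z\subset M$
be a closed subset such that $\sigma$ is not regular over the residue
field of any closed point of $Z$. Suppose that $\alpha\in\CH^j(M)$
restricts to zero on $M\setminus Z$. Then $\alpha$ comes from $Z$. Its
product with any class of complementary codimension is a zero-cycle on
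$Z$, and so has degree divisible by $\ind\sigma$. As the intersection
pairing on $\CH(M)$ is unimodular,
\begin{equation}\label{eq:div}
\alpha\in(\ind\sigma)\cdot\CH^j(M).
\end{equation}

We may also lower $k$. For $k\ge4$ and $e\in V$ non-zero, let $\sigma_e$
be the form $\sigma(e,\ldots)$ on $V/e$. Then $D_{\sigma_e}$ is the part
of $D_\sigma$ consisting of the subspaces which contain $e$. Hence
\begin{equation}\label{eq:contract}
\ind\sigma\ \text{ divides }\ \ind\sigma_e .
\end{equation}

Let $n-k=2\mu$ with $\mu\ge1$. Take $M=G(k-1,V)$, with tautological
subbundle $S$ and quotient bundle $Q$ of rank $N=2\mu+1$. The singular
subspaces are the zeros of the section of $Q^\vee(1)$ defined by
$\sigma$, so (\ref{eq:div}) applies to $c_N(Q^\vee(1))$. Let
$x_1,\ldots,x_{k-1}$ be the Chern roots of $S^\vee$, put
$x_k=-(x_1+\cdots+x_{k-1})$, and write $h_j$ for the complete symmetric
polynomials. Then
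\begin{equation}
c_N(Q^\vee(1))=\sum_{j=0}^N(-1)^jh_j(x_1,\ldots,x_{k-1})\,(-x_k)^{N-j}
=-h_N(x_1,\ldots,x_k).
\end{equation}
The relations in $\CH(M)$ begin in degree $N+1$. So $\ind\sigma$ divides
$h_N(x_1,\ldots,x_k)$ in the polynomial ring $\Z[x_1,\ldots,x_{k-1}]$.

Let $\epsilon_2,\ldots,\epsilon_k$ be the elementary symmetric
polynomials in $x_1,\ldots,x_k$. They are algebraically independent
modulo every prime, because the $x_i$ are integral over them. Hence
$\ind\sigma$ also divides the coefficients of $h_N$ as a polynomial in
the $\epsilon_j$. From
$\sum h_jt^j=(1+\epsilon_2t^2-\epsilon_3t^3+\cdots)^{-1}$ we see that
these are multinomial coefficients up to sign. In particular, the
monomials
\begin{equation}
\epsilon_2^{\mu-1}\epsilon_3,\qquad
\epsilon_2^{\mu-3}\epsilon_3\epsilon_4,\qquad
\epsilon_2^{\mu-2}\epsilon_5
\end{equation}
have coefficients $\pm\mu$, $\pm(\mu-1)(\mu-2)$ and $\pm(\mu-1)$,
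whenever they are defined. The index therefore divides $\mu$. It divides
2 if $k=4$, and it is 1 if $k\ge5$.

For $k=3$, write the roots as $a$, $b$ and $c=-a-b$. As $n$ is odd,
\begin{equation}
\begin{split}
(a-b)(a-c)(b-c)\,h_{n-2}(a,b,c)
&=a^n(b-c)+b^n(c-a)+c^n(a-b)\\
&=a^n(a+2b)-b^n(2a+b)-(a+b)^n(a-b).
\end{split}
\end{equation}
The coefficient of $a^nb$ is $3-n$. For $2\le j\le n-1$, the coefficient
of $a^{n+1-j}b^j$ is $\binom n{j-1}-\binom nj$. It follows that
\begin{equation}\label{eq:binom}
\binom nj\equiv3\pmod{\ind\sigma},\qquad 1\le j\le n-1 .
\end{equation}

Let $p$ be a prime dividing the index, and recall that $n\ge5$. If
$p\ge5$, then $n\equiv3$ gives $\binom n3\equiv1\pmod p$, contradicting
(\ref{eq:binom}). If $p=3$, all the binomial coefficients in
(\ref{eq:binom}) are divisible by 3, so $n=3^r$ by Lucas' theorem. Here
$r\ge2$, so $n-3$ is not divisible by 9, and neither is the index. If
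$p=2$, they are all odd, so $n=2^r-1$ with $r\ge3$. Then
$\binom n2\equiv1\pmod4$, and the index is not divisible by 4. The two
cases exclude each other, as no power of 3 is 7 modulo 8. Using
(\ref{eq:contract}) for $k=4$, we have proved:

\begin{prop}\label{prop:even}
Let $n-k>0$ be even. Then $\ind\sigma$ is 1, 2 or 3. If it is 2, then
$(n,k)$ is $(2^r-1,3)$ or $(2^r,4)$ with $r\ge3$. If it is 3, then
$(n,k)=(3^r,3)$ with $r\ge2$.
\end{prop}

\section{The Index for $n-k$ Odd}

Let $n-k=2m-1$ with $m\ge1$. This time we take $M=G(k-2,V)$, so that $Q$
has rank $2m+1$ and $\det Q=\SO(1)$. The forms $\sigma_X$ make up an
alternating map $Q\to Q^\vee(1)$. Its pfaffians of order $2m$ give a
section of $\bigwedge^{2m}Q^\vee\otimes\SO(m)=Q(m-1)$. This section
vanishes exactly on $D_\sigma$, and elsewhere it spans the radical. So
the complex
\begin{equation}\label{eq:complex}
0\longrightarrow\SO(1-m)\longrightarrow Q\longrightarrow
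Q^\vee(1)\longrightarrow\SO(m)\longrightarrow0
\end{equation}
is exact away from $D_\sigma$.

First let the form vary over the affine space $A=\bigwedge^kV^\vee$. The
map from $M\times A$ to the total space of
$\bigwedge^2Q^\vee\otimes\SO(1)$ is a surjection of vector bundles,
hence flat. By Buchsbaum and Eisenbud \cite{BE}, the corresponding
complex for the generic alternating matrix of odd order resolves its
pfaffian scheme, which has codimension 3. Therefore (\ref{eq:complex})
resolves $\SO_{\mathcal D}(m)$ on $M\times A$, where $\mathcal D$ has
codimension 3 and has fibres supported on the $D_\sigma$. As
$\CH(M\times A)=\CH(M)$ is torsion free, the class of $\math{D}$
is given by $\ch_3$ of the complex.

Let $x_i$ be the Chern roots of $S^\vee$, and put $\xi=\sum x_i$ and
$\gamma_j=c_j(S^\vee)$. Then
\begin{equation}
6\ch_3=\sum x_i^3+\sum(\xi+x_i)^3+\bigl(m^3+(m-1)^3-n\bigr)\xi^3 .
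\end{equation}
Using Newton's identities and $n=(k-2)+2m+1$, we obtain a special case
of the formula of Harris and Tu \cite{HT}:
\begin{equation}\label{eq:class}
[\mathcal D]=\gamma_3-2\,\xi\gamma_2
+\Bigl(1+\tfrac16\,m(m-1)(2m-1)\Bigr)\xi^3 .
\end{equation}
This class vanishes on the complement of $\mathcal D$. Pulling back to
the fibre over our given $\sigma$, it vanishes on $M\setminus D_\sigma$,
whatever the dimension of $D_\sigma$. So (\ref{eq:div}) applies to it.
There are no relations in $\CH^3(M)$, since $Q$ has rank at least 3.
Hence the index is 1 if $k\ge5$, and it divides 2 if $k=4$. It is also 1
if $m=1$.

There remains $k=3$ with $n=2m+2\ge6$. Now $M=\P^{n-1}$, and we have
$c(Q)=(1-\xi)^{-1}$ and $c(Q^\vee(1))=(1+\xi)^n(1+2\xi)^{-1}$. By the
exactness of (\ref{eq:complex}) away from $D_\sigma$, together with
(\ref{eq:div}),
\begin{equation}\label{eq:chern}
(1+\xi)^n(1-\xi)\bigl(1+(1-m)\xi\bigr)\equiv(1+2\xi)(1+m\xi)
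\pmod{\ind\sigma,\ \xi^n}.
\end{equation}
Let $p$ be a prime dividing the index, and let $R\in\F_p(\xi)$ be the
left side divided by the right side, so that $R\equiv1\pmod{\xi^n}$.
Note that $(1+\xi)^e\equiv1\pmod{p,\xi^n}$ holds exactly when the
largest power of $p$ dividing $e$ is at least $n$. For $0<e<2n$, this
forces $e$ to be a power of $p$, with $e\ge n$.

Suppose $p\ge5$. Write $R=\prod(1+\lambda\xi)^{\nu_\lambda}$, where
$\lambda$ runs through at most five distinct non-zero elements of
$\F_p$. The numerator of
$R'/R=\sum\nu_\lambda\lambda/(1+\lambda\xi)$ has degree at most 4, and
it vanishes to order at least $n-1\ge5$ at the origin. It is therefore
zero, and every $\nu_\lambda$ is divisible by $p$. Since $-1$ differs
from 1 and 2 in $\F_p$, the exponent $\nu_{-1}$ is 1 or 2 unless
$m\equiv-1$. So $m\equiv-1$, and $R=(1+\xi)^n$. This makes the even
number $n$ a power of $p$, which is absurd.

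Suppose $p=3$. For $m\equiv0,1,2$ we find $R=(1+\xi)^e$ with $e=n+1$,
$n-1$ and $n$, respectively. Only the first can be a power of 3 which is
at least $n$. Thus $n=3^r-1$ with $r\ge2$, and then $m\equiv3\pmod9$. If
9 divided the index, multiplying (\ref{eq:chern}) by $1+\xi$ would give
\begin{equation}
(1+\xi)^{3^r}(1-3\xi+2\xi^2)\equiv(1+\xi)(1+2\xi)(1+3\xi)
\pmod{9,\ \xi^n}.
\end{equation}
The coefficient of $\xi^3$ is 6 on the right. On the left it is
congruent to $\binom{3^r}3$, which is 3 for $r=2$ and 0 for $r\ge3$. So
9 does not divide the index.

Suppose $p=2$. Then $R$ is $(1+\xi)^{n+2}$ for $m$ even, and $(1+\xi)^n$
for $m$ odd. Thus $n=2^r-2$ or $n=2^r$, with $r\ge3$. The second case
cannot be excluded by (\ref{eq:chern}); it is excluded in
Appendix~\ref{app} by an intersection number on a flag variety. In the
first case $m\equiv2\pmod4$. If 4 divided the index, (\ref{eq:chern})
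would read $(1+\xi)^{2^r}\equiv1\pmod{4,\xi^n}$. This is false, as
$2^{r-1}<n$ and $\binom{2^r}{2^{r-1}}\equiv2\pmod4$.

As before, the cases $p=2$ and $p=3$ exclude each other, and
(\ref{eq:contract}) takes care of $k=4$.

\begin{prop}\label{prop:odd}
Let $n-k$ be odd. Then $\ind\sigma$ is 1, 2 or 3. If it is 2, then
$(n,k)$ is $(2^r-2,3)$ or $(2^r-1,4)$ with $r\ge3$. If it is 3, then
$(n,k)=(3^r-1,3)$ with $r\ge2$.
\end{prop}

The pairs left by Propositions~\ref{prop:even} and~\ref{prop:odd} are
precisely those of Proposition~\ref{prop:lower}. This gives the
classification.

\begin{theorem}\label{thm:index}
An alternating $k$-form in $n>k\ge3$ variables, over any field, has
index 1, 2 or 3. A form of index 2 exists over some field if and only if
\begin{equation}
(n,k)=(2^r-1,3),\ (2^r-2,3),\ (2^r,4)\ \text{or}\ (2^r-1,4),\qquad r\ge3.
\end{equation}
A form of index 3 exists over some field if and only if
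\begin{equation}
(n,k)=(3^r,3)\ \text{or}\ (3^r-1,3),\qquad r\ge2.
\end{equation}
In each case the field may be taken to be $k_0(t_1,\ldots,t_r)$, with
$k_0$ arbitrary.
\end{theorem}

\section{Comments on the Results}

Suppose that every finite extension of $K$ has degree a power of a fixed
prime $p$. Then a form is regular exactly when its index is not 1. By
Theorem~\ref{thm:index}, such a field has no regular forms with $n>k$ if
$p\ge5$, and none outside the lists above if $p=2$ or $3$. In
particular, Conjecture~\ref{conj} does hold over algebraically closed
fields of every characteristic. For $r=3$, the first list contains the
classical cross products \cite{BG} and their hyperplane restrictions.
Thus these are the first terms of an infinite series for the prime 2,
and there is exactly one other such series, for the prime 3.

The index is not the only obstruction to singular subspaces. The spread
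in dimension 18 of Theorem~\ref{thm:Q} comes from a form of index 1.
More generally, we may feed (\ref{eq:steiner}) into the construction of
Section~\ref{sec:local} and repeat, since a Laurent series field has
extensions of every degree. This gives trivectors without singular lines
for all $n=3^s(2^r-1)$ with $r\ge2$, $s\ge0$, and, when $n>3$, spreads
in dimensions $n-1$ and $2n$. For $n=21$, for example, the variety
$D_\sigma$ then has a zero-cycle of degree 1 but no rational point.

Two questions are not answered here. We do not know the full set of
pairs $(n,k)$ for which a regular form of index 1 exists. The first
undecided cases for trivectors are $n=10$ and $n=11$, and we have no
example with $n>k\ge5$. Nor do we know whether regular trivectors over
$\Q$ exist in unbounded dimension.

\appendix

\section{Trivectors in Dimension $2^r$}\label{app}

We show that a trivector in dimension $n=2^r\ge4$ has odd index. Let $M$
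be the variety of flags $V_1\subset V_2\subset V_3\subset V$ with
$\dim V_i=i$; it has dimension $3n-6$. Let $a$, $u$, $v$ be the first
Chern classes of the duals of $V_1$, $V_2/V_1$ and $V_3/V_2$. The
condition $\sigma(V_1,V_3,V)=0$ implies $V_1\in D_\sigma$. It is the
vanishing of a section of a bundle of rank $2n-5$, which has a
filtration with quotients
\begin{equation}
V_1^\vee\otimes{\textstyle\bigwedge^2}(V_3/V_1)^\vee
\qquad\text{and}\qquad
V_1^\vee\otimes(V_3/V_1)^\vee\otimes(V/V_3)^\vee .
\end{equation}
Modulo 2, the top Chern class of this bundle is
\begin{equation}
\alpha=(a+u+v)\,H(a+u)\,H(a+v),
\end{equation}
where $H(w)=h_{n-3}(w,a,u,v)$ is the quotient when $w^n$ is divided by
$(w+a)(w+u)(w+v)$. By (\ref{eq:div}), it is enough to show that
$uv^{n-2}\alpha$ has odd degree.

Pushing forward along the three projective bundles which make up $M$,
this degree is, modulo 2, the coefficient of $(auv)^{n-1}$ in
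\begin{equation}
f=uv^{n-2}\,\alpha\,(a+u)(a+v)(u+v).
\end{equation}
The polynomial $f$ is homogeneous of degree $3(n-1)$. The sum of $x^j$
over $x\in\F_n$ is 1 if $j$ is a positive multiple of $n-1$, and 0
otherwise. So the coefficient we want is the sum of the values of $f$ on
$\F_n^3$.

Only triples with $a$, $u$, $v$ distinct and $a+u+v\ne0$ contribute. For
these, $H(w)$ is also the quotient of $w^n+w$, so it is the product of
$w+q$ over all $q\in\F_n$ other than $a$, $u$, $v$. Hence $H(a+u)\ne0$
requires $a=0$ or $u=0$, and $H(a+v)\ne0$ requires $a=0$ or $v=0$. As
$u\ne v$, we must have $a=0$. Then
\begin{equation}
H(u)=\frac1{u(u+v)},\qquad H(v)=\frac1{v(u+v)},\qquad f(0,u,v)=\frac uv .
\end{equation}
The sum of $u/v$ over all pairs of non-zero elements is 0, and the $n-1$
pairs with $u=v$ contribute 1 to it. The sum over $u\ne v$ is therefore
1, as required.

\begin{thebibliography}{99}

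\bibitem{Beh} F.~Behrend, \"Uber Systeme reeller algebraischer
Gleichungen, {\em Compositio Math.} 7 (1940), 1--19.

\bibitem{BG} R.~B.~Brown and A.~Gray, Vector cross products,
{\em Comment. Math. Helv.} 42 (1967), 222--236.

\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, Algebra structures for
finite free resolutions, and some structure theorems for ideals of
codimension 3, {\em Amer. J. Math.} 99 (1977), 447--485.

\bibitem{CGP} I.~Cardinali, L.~Giuzzi and A.~Pasini, A geometric
approach to alternating $k$-linear forms, {\em J. Algebraic Combin.} 45
(2017), 931--963; arXiv:1601.08115.

\bibitem{DS10} J.~Draisma and R.~Shaw, Singular lines of trilinear
forms, {\em Linear Algebra Appl.} 433 (2010), 690--697; arXiv:0909.5676.

\bibitem{DS14} J.~Draisma and R.~Shaw, Some noteworthy alternating
trilinear forms, {\em J. Geom.} 105 (2014), 167--176; arXiv:1102.4768.

\bibitem{Ful} W.~Fulton, {\em Intersection Theory}, 2nd ed., Springer,
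1998.

\bibitem{HT} J.~Harris and L.~W.~Tu, On symmetric and skew-symmetric
determinantal varieties, {\em Topology} 23 (1984), 71--84.

\bibitem{Spr} T.~A.~Springer, Quadratic forms over fields with a
discrete valuation I, {\em Indag. Math.} 17 (1955), 352--362.

\bibitem{VE} E.~B.~Vinberg and A.~G.~Elashvili, A classification of the
trivectors of nine-dimensional space, {\em Trudy Sem. Vektor. Tenzor.
Anal.} 18 (1978), 197--233.

\end{thebibliography}

\end{document}
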